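\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Boolean lattices: monochromatic union-closed families.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets is {\it union-closed} if it contains the union of any two of its members.
Let $F(n)$ be the largest integer such that every red/blue coloring of the Boolean lattice $Q_n$ has a monochromatic union-closed family with at least $F(n)$ members.
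Erd\H{o}s and Ulam asked how fast $F(n)$ grows. We show that
$$F(n)=n^{\log_2\log_2 n+O(\log\log\log n)}.$$
The main step is the upper bound, which holds for almost all colorings.
We also prove a multicolor version that is uniform in the number of colors.
\end{abstract}

\section{Introduction}

The {\it Boolean lattice} $Q_n$ is the family $2^{[n]}$ of all subsets of $[n]=\{1,\ldots,n\}$, ordered by inclusion.
Ramsey theory asks which configurations must appear in one color when these sets are colored red and blue, and the answer depends on how much structure a configuration has to retain.
If only the order is retained, one looks for a {\it copy} of $Q_k$, that is, a subfamily isomorphic to $Q_k$ as a poset.
Axenovich and Walzer~\cite{AW} showed that $n=k^2+2k$ forces a monochromatic copy, and Gajdzica, Hodor, and Micek~\cite{GHM} recently proved that no linear function of $k$ does.
If unions and intersections are both retained, one looks for a {\it Boolean algebra} $\{X_0\cup\bigcup_{i\in I}X_i: I\subseteq[k]\}$, where the $X_i$ are pairwise disjoint and $X_1,\ldots,X_k$ are nonempty, see~\cite{GRS,JLM}.

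Here we retain one operation, and we prescribe the size of the configuration but not its shape.
A family is {\it union-closed} if it contains the union of any two of its members, and {\it intersection-closed} families are defined likewise.
Let the \textbf{\textit{Erd\H{o}s--Ulam function}} $F(n)$ be the largest integer such that every red/blue coloring of $Q_n$ has a monochromatic union-closed family with at least $F(n)$ members.
Taking complements shows that intersection-closed families give the same function, and all our proofs use this form.

The problem of estimating $F(n)$ is due to Erd\H{o}s and Ulam. It appears in~\cite{Er78} and is Problem~1183 in~\cite{Bloom}.
Erd\H{o}s asked whether $F(n)$ grows faster than every polynomial and slower than every exponential, and noted that they had no conjecture for its true order.
He also reported that Howorka had proved a superpolynomial bound for colorings in which the color of a set depends only on its size.
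The best upper bound known to us is $n^{(1+o(1))\log_2 n}$.
As we recall, it was observed in a note of Chojecki posted in the discussion at~\cite{Bloom}; the argument is indicated below.

Throughout, $\log$ has base $2$ unless another base is shown, $\ln$ is the natural logarithm, and
$$\ell=\log\log n.$$

For example, every chain is union-closed, so $F(n)\geq (n+1)/2$.
For a better example, color $Q_n$ at random and take the sets all of whose subsets have the color of $\emptyset$.
They form a monochromatic intersection-closed family.
The expected number of its $d$-element members is $\binom nd 2^{1-2^d}$, which is $n^{\ell-O(1)}$ for $d=\lfloor \ell\rfloor$.
Our main result says that a family of about this size exists in every coloring, and that a random coloring has no much larger family of any shape.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
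\item For every $n\geq2$ we have $F(n)\geq n^{\ell-6}$.
\item In a uniformly random red/blue coloring of $Q_n$, with probability tending to $1$, every monochromatic union-closed family has fewer than $n^{\ell+3\log\ell+38}$ members.
\end{enumerate}
In particular, $F(n)=n^{(1+o(1))\log\log n}$.
\end{theorem}

Part (i) adds an averaging step to the way Gunderson, R\"odl, and Sidorenko~\cite{GRS} find a Boolean algebra in a product of chains, see also~\cite[Section~6]{AW}.
The argument is short, and we claim no priority for its qualitative consequence that $F(n)$ is superpolynomial.
The main contribution is part (ii).

Its proof counts configurations by encoding them, as Axenovich and Walzer~\cite[Section~4]{AW} do for copies of $Q_k$.
They show that every copy has the form $\{Y\cup\phi(Y):Y\subseteq I\}$ with $|I|=k$ and $\phi$ inclusion preserving, and they describe it by one upper set of $Q_k$ for each element of $[n]$.
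If the copy is intersection-closed, these upper sets are principal or empty, so there are at most $(2^k+1)^n$ such copies.
Hence in a typical coloring none of them is monochromatic once $2^k>(k+2)n$.
An intersection-closed family that shatters a $k$-element set contains such a copy, so the Sauer--Shelah lemma~\cite{Sauer,Shelah} gives $F(n)\leq n^{(1+o(1))\log n}$.

The exponent here is the logarithm of the number of bits spent on one copy.
To lower it, we encode many copies at once.
We pay once for a dictionary, after which a set costs $O(\ell^2\log n)$ bits instead of $n$.

A {\it dictionary of size} $M$ is a list $(T_1,E_1),\ldots,(T_M,E_M)$ of pairs of subsets of $[n]$, with repetitions allowed.
A word $(w_1,\ldots,w_s)\in[M]^s$ {\it spells} the set
$$U\cup\bigcup\{E_a: a\in[M],\ T_a\subseteq U\},\qquad\text{where } U=E_{w_1}\cup\cdots\cup E_{w_s}.$$
A family is {\it $(M,s)$-simple} if there is a dictionary of size $M$ in which each of its members is spelled by a word of length $s$. Here $M\geq 2$ and $s\geq 1$ are always integers.
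For $\cR\subseteq2^{[n]}$, let $\gen{\cR}$ consist of $[n]$ and all intersections of one or more members of $\cR$.
A family $\cG\subseteq 2^{[n]}$ is {\it $(A,h)$-thin}, for $A,h>0$, if
$$|\gen{\cR}|\leq A+h|\cR|\qquad\text{for every }\cR\subseteq\cG.$$

\begin{lemma}[Counting Lemma]\label{counting}
Color $Q_n$ uniformly at random with $r\geq2$ colors.
With probability at least $1-2^{4-2n}$, for all $M$ and $s$, every $(M,s)$-simple subfamily of a monochromatic intersection-closed family is $(3nM,\,2s\log_r M)$-thin.
\end{lemma}

\begin{lemma}[Cube Lemma]\label{cube}
Let $\cG$ be $(A,h)$-thin, and let $k$ be a positive integer with $2A\leq n^k$ and $4^k>4h(2k+1)$. Then $|\cG|\leq(n+1)^{2k}$.
\end{lemma}

Thus simple families are thin, and thin families are small.
The central lemma leads back from thin to simple: half of the members of a thin family have descriptions of length about $h^{1/j}$, up to logarithmic factors.

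\begin{lemma}[Compression Lemma]\label{compression}
Let $n$ be sufficiently large. Let $j\geq1$ and $A$ be integers with $n^{j+1}\leq A\leq n^{\log n}$, let $1\leq h\leq n^2$, and let $p\geq1$.
Let $\cG$ be an $(A,h)$-thin family with $1\leq|\cG|\leq n^{\log n}$, and for each $G\in\cG$ let $X_G\subseteq G$ have at most $p$ elements.
Then there is $\cB\subseteq\gen{\cG}$ with $|\cB|\leq n^7A$ such that, for at least half of the sets $G\in\cG$, some union $U$ of at most
$$(h\log^5n)^{1/j}\ln p+1$$
members of $\cB$ satisfies $X_G\subseteq U\subseteq G$.
\end{lemma}

Going back and forth between the two notions produces the dictionary that we need.

\begin{lemma}[Dictionary Lemma]\label{dictionary}
Let $n$ be sufficiently large and let $j$ be an integer with $\sqrt\ell\leq j\leq\ell$.
Let $\cG\subseteq 2^{[n]}$ with $1\leq|\cG|\leq n^{\log n}$, and suppose that, for all $M$ and $s$, every $(M,s)$-simple subfamily of $\cG$ is $(3nM,\,2s\log M)$-thin.
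Then $\cG$ has an $(M,s)$-simple subfamily of size at least $|\cG|/\log n$ for some
$$M\leq n^{j+20\ell/\log\ell}\qquad\text{and}\qquad s\leq9\ell\,2^{9\ell/j}.$$
\end{lemma}

\noindent Section~\ref{definitions} contains the remaining definitions and the proofs of the lemmas. Theorem~\ref{main} is derived from them in Section~\ref{two}.

Let $F_r(n)$ be defined like $F(n)$, but for colorings with $r$ colors. In Section~\ref{multi} we show that the number of colors enters as the base of the inner logarithm.

\begin{theorem}\label{multicolor}
For all sufficiently large $n$ and all $r$ with $2\leq r\leq n$,
$$n^{\log\log_r n-6}\leq F_r(n)\leq n^{\log\log_r n+47\ell/\log\ell}.$$
\end{theorem}

The questions that remain open are collected in Section~\ref{conclusions}.

\section{Closures, bases, and proofs of lemmas}\label{definitions}

For $\cR\subseteq2^{[n]}$ and $T\subseteq[n]$, the {\it closure} $c_\cR(T)$ is the intersection of all members of $\cR\cup\{[n]\}$ that contain $T$.
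It is the smallest member of $\gen{\cR}$ containing $T$.
In particular, $c_\cR$ preserves inclusion, and every member of $\gen{\cR}$ that contains $T$ contains $c_\cR(T)$.

A {\it basis} of a set $E\in\gen{\cR}$, with respect to $\cR$, is a minimal set $B\subseteq E$ with $c_\cR(B)=E$.
For $b\in B$, minimality gives $b\notin c_\cR(B\setminus\{b\})$, so there is $R_b\in\cR$ with $R_b\cap B=B\setminus\{b\}$.
For $S\subseteq B$, the set
\begin{equation}\label{eq:cube}
E_S=E\cap\bigcap_{b\in S}R_b\qquad\text{satisfies}\qquad E_S\cap B=B\setminus S.
\end{equation}
These sets are distinct members of $\gen{\cR}$. They form a copy of $Q_{|B|}$, written as in~\cite{AW} with $I=B$. Consequently
\begin{equation}\label{eq:basis}
|B|\leq\log|\gen{\cR}|.
\end{equation}

A dictionary with fewer than $M$ entries can be filled up with the entry $(\emptyset,\emptyset)$, and a word shorter than $s$ can be filled up with the index of that entry.
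So, if each member of $\cG$ is a union of at most $s$ members of a family $\cB$ with $|\cB|<M$, then the entries $(E,E)$, $E\in\cB$, show that $\cG$ is $(M,s)$-simple.

The proofs below are self-contained, but some of their tools are borrowed.
Closures of random samples and minimal spanning sets are used in learning theory by Helmbold, Sloan, and Warmuth~\cite{HSW}.
Claim~1 is the $\varepsilon$-net argument of Haussler and Welzl~\cite{HW} for a finite family, and the count in Claim~2 is in the spirit of Clarkson and Shor~\cite{CS}.
The extremal choice in the Cube Lemma resembles the self-sufficient closure of Hrushovski~\cite{Hr}.

\begin{proof}[Proof of Counting Lemma]
Subfamilies of $(M,s)$-simple families are $(M,s)$-simple.
So, if the conclusion fails, there are $M\geq2$, $s\geq1$, $m\geq1$ and an $(M,s)$-simple family $\cR$ of size $m$ such that
$$|\gen{\cR}|>3nM+2sm\log_rM$$
and $\gen{\cR}\setminus\{[n]\}$ is monochromatic.
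For a fixed $\cR$ satisfying this inequality, the latter event has probability
$$r^{2-|\gen{\cR}|}\leq r^{2-3nM}M^{-2sm}\leq2^{2-3nM}M^{-2sm}.$$
The family $\cR$ is determined by a dictionary and $m$ words, so there are at most $2^{2nM}M^{sm}$ choices for it.
Since $\sum_{s,m\geq1}2^{-sm}<2$, the probability of failure is at most
$$\sum_{M\geq2}\ \sum_{s,m\geq1}2^{2-nM}M^{-sm}\leq8\sum_{M\geq2}2^{-nM}\leq2^{4-2n}.$$
\end{proof}

\begin{proof}[Proof of Cube Lemma]
Choose $\cR\subseteq\cG$ maximizing $|\gen{\cR}|-2h|\cR|$, and let $\cE=\gen{\cR}$.
The empty family shows that the maximum is positive. Hence $2h|\cR|\leq|\cE|\leq A+h|\cR|$, and so $|\cE|\leq2A$.
Comparing $\cR$ with $\cR\cup\cQ$ gives
\begin{equation}\label{eq:hull}
|\gen{\cQ}\setminus\cE|\leq2h|\cQ|\qquad\text{for every }\cQ\subseteq\cG.
\end{equation}

We show that each $G\in\cG$ equals $c_\cG(B)$ for some $B$ with $|B|\leq2k-1$, or equals $c_\cG(E\cup S)$ for some $E\in\cE$ and some $S$ with $|S|\leq k$.
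Let $B$ be a basis of $G$ with respect to $\cG$. We may assume that $|B|\geq2k$. Fix $I\subseteq B$ with $|I|=2k$.
Take sets $R_b\in\cG$ and $G_S$ as in~\eqref{eq:cube}, and let $\cQ=\{G\}\cup\{R_b:b\in I\}$.
The sets $G_S$ with $S\subseteq I$ and $|S|\leq k$ are distinct members of $\gen{\cQ}$, and there are at least $4^k/2>2h(2k+1)$ of them.
By~\eqref{eq:hull}, one of them lies in $\cE$.
For this $S$ we have $B\subseteq G_S\cup S\subseteq G$, so $G=c_\cG(G_S\cup S)$, as required.

There are at most $(n+1)^i$ subsets of $[n]$ of size at most $i$. Therefore
$$|\cG|\leq(n+1)^{2k-1}+n^k(n+1)^k\leq(n+1)^{2k}.$$
\end{proof}

\begin{proof}[Proof of Compression Lemma]
Let $\Lambda=\log^3n$, $D=h\log^5n$, $t=\lceil4\log n\rceil$, and $m_i=2^iA$ for $i=0,\ldots,t$.
Since $\cG$ is thin,
\begin{equation}\label{eq:size}
|\gen{\cG}|\leq(1+n^2)\,n^{\log n}\leq2^{2\log^2n}.
\end{equation}
Given a sequence $R_1,\ldots,R_{m_t}$ of members of $\cG$, let $\cL_i=\gen{\{R_1,\ldots,R_{m_i}\}}$ and let $c_i$ be the closure with respect to $\{R_1,\ldots,R_{m_i}\}$.
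Then $\cL_0\subseteq\cdots\subseteq\cL_t\subseteq\gen{\cG}$ and
\begin{equation}\label{eq:L}
|\cL_i|\leq A+hm_i\leq2hm_i.
\end{equation}
We say that $G\in\cG$ {\it refutes $T$ at stage $i$} if $T\subseteq G$ but $c_i(T)\not\subseteq G$.

\medskip
\noindent{\it Claim 1.~~} The sequence can be chosen so that, for all $T\subseteq[n]$ and all $i$, the proportion of the members of $\cG$ that refute $T$ at stage $i$ is at most $\Lambda/m_i$.
\medskip

Choose the terms independently and uniformly from $\cG$.
For $E,E'\in\gen{\cG}$, let $\cG(E,E')=\{G\in\cG: E\subseteq G,\ E'\not\subseteq G\}$.
If $|\cG(E,E')|>\Lambda|\cG|/m_i$, then the first $m_i$ terms all miss this family with probability at most $e^{-\Lambda}$.
By~\eqref{eq:size}, there are at most $(t+1)2^{4\log^2n}<e^{\Lambda}$ triples $(i,E,E')$. So we can fix a sequence for which no such miss occurs.
Now let $E=c_\cG(T)$ and $E'=c_i(T)$.
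The members refuting $T$ at stage $i$ are exactly those in $\cG(E,E')$, and none of $R_1,\ldots,R_{m_i}$ is among them, by the definition of $c_i$.
Claim~1 follows.

Fix such a sequence and let $\cB=\cL_t$. By~\eqref{eq:L}, $|\cB|\leq2n^2\cdot2n^4A\leq n^7A$.
For $G\in\cG$, let $\cH(G)$ consist of all sets $H$ such that, for some $i<t$, we have $H\in\cL_{i+1}$ and $G$ refutes $H$ at stage $i$.
The members of $\cH(G)$ belong to $\cB$ and are subsets of $G$.

\medskip
\noindent{\it Claim 2.~~} At least half of the sets $G\in\cG$ have the following three properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item At stage $0$, $G$ refutes no set $\{x_1,\ldots,x_j\}$ with $(x_1,\ldots,x_j)\in[n]^j$.
\item At stage $t$, $G$ refutes no set $E\cup\{x\}$ with $E\in\cL_0$ and $x\in[n]$.
\item $|\cH(G)|\leq D$.
\end{enumerate}

We use Claim~1 and~\eqref{eq:L}.
The proportion violating (a) is at most $n^j\Lambda/A\leq\Lambda/n$.
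The proportion violating (b) is at most $2hA\cdot n\cdot\Lambda/(n^4A)\leq2\Lambda/n$.
The average of $|\cH(G)|$ is at most
$$\sum_{i=0}^{t-1}|\cL_{i+1}|\,\frac{\Lambda}{m_i}\leq4ht\Lambda,$$
so the proportion violating (c) is at most $4t/\log^2n$, by Markov's inequality.
The three proportions tend to $0$, which proves Claim~2.

\medskip
\noindent{\it Claim 3.~~} If $G$ satisfies (a), (b), (c) and $X$ is a nonempty subset of $G$, then there is $H\in\cB$ with $H\subseteq G$ and $|H\cap X|\geq D^{-1/j}|X|$.
\medskip

If $c_0(X)\subseteq G$, take $H=c_0(X)$. So assume that $c_0(X)\not\subseteq G$, and consider any $(x_1,\ldots,x_j)\in X^j$.
By (a), $c_0(\{x_1,\ldots,x_j\})\subseteq G$.
Adding the other elements of $X$ one at a time, we reach sets $T'$ and $T=T'\cup\{x\}$ with
$$\{x_1,\ldots,x_j\}\subseteq T'\subseteq T\subseteq X,\qquad c_0(T')\subseteq G,\qquad c_0(T)\not\subseteq G.$$
By (b), applied to $E=c_0(T')$, we have $c_t(T)\subseteq c_t(E\cup\{x\})\subseteq G$.
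Hence there is $i<t$ with $c_i(T)\not\subseteq G$ and $c_{i+1}(T)\subseteq G$.
Let $H=c_{i+1}(T)$. Then $H\in\cL_{i+1}$ and $H\subseteq G$, while $c_i(H)$ contains $c_i(T)$ and so is not a subset of $G$.
Thus $H\in\cH(G)$, and $H$ contains $x_1,\ldots,x_j$. As the tuple was arbitrary,
$$|X|^j\leq\sum_{H\in\cH(G)}|H\cap X|^j.$$
By (c) the sum has at most $D$ terms, and Claim~3 follows.

Finally, let $G$ satisfy (a), (b), (c), and apply Claim~3 repeatedly to the part of $X_G$ that is not yet covered.
After $q$ steps at most $p\exp(-qD^{-1/j})$ elements are uncovered. This is less than $1$ for $q=\lfloor D^{1/j}\ln p\rfloor+1$.
All the chosen sets are subsets of $G$, so their union $U$ is as required.
\end{proof}

\begin{proof}[Proof of Dictionary Lemma]
Let $q=\lceil\ell/\log j\rceil$, so that $j^q\geq\log n$ and $1\leq q\leq2\ell/\log\ell+1$. Define
$$M_i=n^{j+1+9i},\qquad \nu_i=n^{1/j^{i}},\qquad s_i=\lfloor\nu_i\log^2n\rfloor,\qquad h_i=2s_i\log M_i.$$
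For large $n$ we have $M_{q+1}\leq n^{j+20\ell/\log\ell}\leq n^{2\ell}$. So, for $0\leq i\leq q$,
\begin{equation}\label{eq:par}
n^{j+1}\leq3nM_i\leq n^{\log n},\qquad 1\leq h_i\leq\nu_i\log^4n\leq n^2,\qquad (h_i\log^5n)^{1/j}\leq\nu_{i+1}2^{9\ell/j}.
\end{equation}

We first construct, by induction on $i=0,\ldots,q$, families $\cG_i\subseteq\cG$ and $\cB_i$ such that $|\cG_i|\geq2^{-i}|\cG|$, $|\cB_i|<M_i$, each member of $\cG_i$ is a union of at most $s_i$ members of $\cB_i$, and $\cB_i\subseteq\gen{\cG}$ if $i\geq1$.
Such a family $\cG_i$ is $(M_i,s_i)$-simple, and hence $(3nM_i,h_i)$-thin. By~\eqref{eq:par}, the Compression Lemma applies to it.

Basis: Let $\cG_0=\cG$ and let $\cB_0$ consist of the $n$ singletons.

Step: Apply the Compression Lemma to $\cG_i$ with $X_G=G$ and $p=n$.
We obtain $\cB_{i+1}\subseteq\gen{\cG}$ of size at most $3n^8M_i<M_{i+1}$, and a family $\cG_{i+1}$ consisting of at least half of the members of $\cG_i$.
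Each member of $\cG_{i+1}$ is a union of at most $\nu_{i+1}2^{9\ell/j}\ln n+1$ members of $\cB_{i+1}$.
Since $j\geq9$, we have $2^{9\ell/j}\leq\log n$, so this number is at most $s_{i+1}$. The induction is complete.

We have $\nu_q\leq2$ and $s_q\leq2\log^2n$.
One more round, in which only a few elements of each set are covered, removes the factor $\ln n$.
For each $E\in\cB_q$ fix a basis $T_E$ of $E$ with respect to $\cG$.
Inequality~\eqref{eq:size} holds for $\cG=\cG_0$, so $|T_E|\leq2\log^2n$ by~\eqref{eq:basis}. Moreover,
\begin{equation}\label{eq:imp}
\text{if } G\in\cG \text{ and } T_E\subseteq G, \text{ then } E\subseteq G.
\end{equation}
Represent each $G\in\cG_q$ as a union of at most $s_q$ sets $E\in\cB_q$, and let $X_G$ be the union of their bases $T_E$.
Then $|X_G|\leq4\log^4n$.
Apply the Compression Lemma to $\cG_q$ with these sets and with $p=\log^5n$, noting that $\ln p<4\ell$.
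We obtain a family $\cB'$ of size at most $3n^8M_q$, and a family $\cG'$ consisting of at least half of the members of $\cG_q$.
For each $G\in\cG'$ there is a set $U$ with $X_G\subseteq U\subseteq G$ that is a union of at most
$$8\ell\,2^{9\ell/j}+1\leq s:=\lfloor9\ell\,2^{9\ell/j}\rfloor$$
members of $\cB'$.

Consider the dictionary with the entries $(H,H)$ for $H\in\cB'$ and $(T_E,E)$ for $E\in\cB_q$. It has fewer than $M_{q+1}$ entries.
Given $G\in\cG'$, take the word that lists the members of $\cB'$ forming $U$.
The set that it spells contains $G$, because $T_E\subseteq X_G\subseteq U$ for each $E$ in the representation of $G$.
That set is also contained in $G$, by $U\subseteq G$ and~\eqref{eq:imp}.
So $\cG'$ is $(M_{q+1},s)$-simple. Since $q+1\leq\ell$, we have $|\cG'|\geq2^{-q-1}|\cG|\geq|\cG|/\log n$.
\end{proof}

For the lower bound we need a version of the box theorem of Erd\H{o}s~\cite{Er64} with sides of unequal lengths.

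\begin{lemma}[Box Lemma]\label{box}
Let $\sigma_i=(2r)^{2^{i-1}}$ and $P_i=\{0,\ldots,\sigma_i-1\}$.
Every $r$-coloring of $P_1\times\cdots\times P_d$ has a monochromatic box $\{a_1,b_1\}\times\cdots\times\{a_d,b_d\}$ with $a_i<b_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $W_0$ be a color class of density at least $1/r=2/\sigma_1$.
Suppose that $W_{i-1}\subseteq P_i\times\cdots\times P_d$ has density at least $2/\sigma_i$.
For $y\in P_{i+1}\times\cdots\times P_d$, let $e(y)$ be the number of $a\in P_i$ with $(a,y)\in W_{i-1}$.
The average of $e(y)$ is at least $2$, and $\binom{e(y)}2\geq e(y)-1$, so the average of $\binom{e(y)}2$ is at least $1$.
Hence for some $a_i<b_i$ the set $W_i=\{y:(a_i,y),(b_i,y)\in W_{i-1}\}$ has density at least $\binom{\sigma_i}2^{-1}\geq2/\sigma_{i+1}$.
For $i=d$ the product is a single point, and $W_d\neq\emptyset$ says that the box lies in $W_0$.
\end{proof}

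\section{Union-closed families in two colors}\label{two}

\begin{proof}[Proof of Theorem \ref{main} (i)]
We prove, for all $r\geq2$ and $n\geq2$, that
\begin{equation}\label{eq:lower}
F_r(n)\geq n^{\log\log_rn-6}.
\end{equation}
Let $d=\lfloor\log\log_{2r}n\rfloor$. Since $\log(2r)\leq2\log r$, we have $d\geq\log\log_rn-2$.
So it is enough to find, in a given $r$-coloring of $Q_n$, a monochromatic intersection-closed family of size at least $n^{d-4}$. We may assume that $d\geq5$.

Let $\sigma_i$ and $P_i$ be as in the Box Lemma. From $(2r)^{2^d}\leq n$ we get
$$\sigma_1\cdots\sigma_d\leq n,\qquad\sigma_d\leq\sqrt n,\qquad d^d\leq2^{2^d}\leq\sqrt n.$$
Let $t_i=\lfloor n/(d\sigma_i)\rfloor$ for $i\in[d]$. As $d\sigma_i\leq n$, we have $t_i\geq n/(2d\sigma_i)$.
Fix pairwise disjoint sets $N_1,\ldots,N_d\subseteq[n]$ with $|N_i|=t_i\sigma_i$.
Order each of them uniformly at random, independently, and let $N_i(a)$ be the set of the first $a$ elements of $N_i$.

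Give the point $(y_1,\ldots,y_d)\in P_1\times\cdots\times P_d$ the color of $N_1(y_1)\cup\cdots\cup N_d(y_d)$.
For every choice of the orders there is a monochromatic box.
Hence some fixed box, with sides $a_i<b_i$, is monochromatic with probability at least $\pi=\prod_{i=1}^d 2/\sigma_i^2$.

Let $Z=N_1(a_1)\cup\cdots\cup N_d(a_d)$.
In $N_i$, let $X_{i,1},\ldots,X_{i,t_i}$ be the first $t_i$ consecutive blocks of $b_i-a_i$ elements that follow $N_i(a_i)$.
They fit, because $a_i+t_i(b_i-a_i)\leq t_ib_i\leq|N_i|$.
For $u\in[t_1]\times\cdots\times[t_d]$ consider the Boolean algebra
$$\cA_u=\Big\{Z\cup\bigcup_{i\in I}X_{i,u_i}:\ I\subseteq[d]\Big\}.$$
The algebra $\cA_{(1,\ldots,1)}$ corresponds to the fixed box.
Exchanging the positions of $X_{i,1}$ and $X_{i,u_i}$ in each $N_i$ preserves the distribution of the orders, so every $\cA_u$ is monochromatic with probability at least $\pi$.
We may therefore fix orders for which the number of monochromatic algebras $\cA_u$ is at least
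$$\pi\prod_{i=1}^dt_i\geq\prod_{i=1}^d\frac{n}{d\sigma_i^3}\geq n^{d-4}.$$

Let $\cA$ be the union of these algebras. All of them contain $Z$, so $\cA$ is monochromatic.
Their largest members are distinct, so $|\cA|\geq n^{d-4}$.
Since the blocks are pairwise disjoint, the intersection of a member of $\cA_u$ with a member of $\cA_v$ belongs to $\cA_u$.
Thus $\cA$ is intersection-closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Taking complements preserves the distribution of the coloring, so we consider intersection-closed families.
Let $n$ be large, and fix a red/blue coloring that satisfies the conclusion of the Counting Lemma.
Let $k$ be the least integer with $2k\geq\ell+3\log\ell+35$. Then
$$2k+1<\ell+3\log\ell+38\leq2\ell.$$
Suppose that a monochromatic intersection-closed family has a subfamily $\cG$ of size $n^{2k+1}$.

By the choice of the coloring, the Dictionary Lemma applies to $\cG$. We use it with $j=\lceil\ell/3\rceil$.
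It gives an $(M,s)$-simple family $\cG'\subseteq\cG$ with
$$|\cG'|\geq n^{2k+1}/\log n,\qquad M\leq n^{2\ell/5},\qquad s\leq9\cdot2^{27}\ell\leq2^{31}\ell.$$
By the choice of the coloring again, $\cG'$ is $(A,h)$-thin with $A=3nM$ and $h=2s\log M\leq2^{31}\ell^2\log n$.
We have $2A\leq n^{\ell/2}\leq n^k$ and
$$4h(2k+1)\leq2^{34}\ell^3\log n<4^k.$$
The Cube Lemma now gives $n^{2k+1}/\log n\leq(n+1)^{2k}\leq2n^{2k}$, which is false for large $n$.
So every monochromatic intersection-closed family has fewer than $n^{2k+1}$ members.
\end{proof}

\section{Multicolor union-closed families}\label{multi}

\begin{proof}[Proof of Theorem \ref{multicolor}]
The lower bound is~\eqref{eq:lower}.
For the upper bound, fix an $r$-coloring that satisfies the conclusion of the Counting Lemma, and let
$$k=\Big\lceil\tfrac12\log\log_rn+23\ell/\log\ell\Big\rceil.$$
Since $0\leq\log\log_rn\leq\ell$, for large $n$ we have $2k+1\leq\log\log_rn+47\ell/\log\ell\leq2\ell$.
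Suppose that a monochromatic intersection-closed family has a subfamily $\cG$ of size $n^{2k+1}$.

As $\log_rM\leq\log M$, the Dictionary Lemma applies to $\cG$. This time we take $j=\lceil\ell/\log\ell\rceil$.
We get an $(M,s)$-simple family $\cG'\subseteq\cG$ with
$$|\cG'|\geq n^{2k+1}/\log n,\qquad M\leq n^{22\ell/\log\ell},\qquad s\leq9\ell^{10}.$$
It is $(A,h)$-thin with $A=3nM$ and $h=2s\log_rM\leq\ell^{11}\log_rn$. Here $2A\leq n^k$ and
$$4h(2k+1)\leq8\ell^{12}\log_rn<2^{46\ell/\log\ell}\log_rn\leq4^k.$$
By the Cube Lemma, $|\cG'|\leq(n+1)^{2k}\leq2n^{2k}$, a contradiction.
None of the requirements on the size of $n$ depends on $r$.
\end{proof}

\section{Conclusions}\label{conclusions}

For large $n$ we have shown that
$$\log\log n-6\ \leq\ \frac{\log F(n)}{\log n}\ \leq\ \log\log n+3\log\log\log n+38.$$
This determines $\log F(n)$ asymptotically and shows that random colorings are asymptotically optimal on this scale.
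By Theorem~\ref{multicolor}, the exponent remains $(1+o(1))\log\log n$ for $r$ colors as long as $\log r=(\log n)^{o(1)}$.

Our two bounds still differ by a factor $n^{O(\log\log\log n)}$, and it would be interesting to know whether $F(n)=n^{\log\log n+O(1)}$.
The term $3\log\log\log n$ comes from three factors of order $\ell$: the length of a word, the length of a letter in units of $\log n$, and the number of sets that generate one cube.

Erd\H{o}s and Ulam also asked the corresponding question for families closed under both unions and intersections, and we do not settle it here.
The families built in Section~\ref{two} are in general closed under only one of the two operations.

\end{document}
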